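\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\lk}{\operatorname{lk}}
\def\de{\delta}
\def\De{\Delta}
\def\Ga{\Gamma}

\begin{document}

\title[Comparing $f$-vectors]{Comparing $f$-vectors of simplicial polytopes \\ without the $g$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner proved that if the number of $r$-faces of a simplicial
$d$-polytope is at least that of a stacked polytope, or at most that of a
cyclic polytope, then the same inequality holds for $s$-faces whenever
$r<s<d$. His proof uses the $g$-theorem and the nonnegativity of the
$2\times 2$ minors of the matrix that takes $g$-vectors to $f$-vectors.

We give a short proof that uses neither. It follows one change of sign
through the two-term recurrence satisfied by the $h$-vectors of links, and
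it works for all homology spheres. The same argument gives Bj\"orner's
bound for centrally-symmetric polytopes and a sharp form of his comparison
theorem for $g$-vectors.
\end{abstract}

\maketitle

\section{Introduction}

The face numbers of a simplicial $d$-polytope with $n$ vertices lie between
those of the stacked polytope $S(n,d)$ and those of the cyclic polytope
$C(n,d)$. These are the theorems of Barnette \cite{Ba} and McMullen
\cite{Mc}. Bj\"orner \cite{Bj} showed that faces of any dimension can take
over the role of the vertices.

\begin{thm}\label{thm1}
Let $P$ be a simplicial $d$-polytope, let $0\le r<s<d$, and let $n_1,n_2>d$
be integers. Then
\begin{align*}
f_r(S(n_1,d))\le f_r(P) \quad&\Longrightarrow\quad f_s(S(n_1,d))\le f_s(P),\\
f_r(P)\le f_r(C(n_2,d)) \quad&\Longrightarrow\quad f_s(P)\le f_s(C(n_2,d)).
\end{align*}
\end{thm}

The second implication for $s=d-1$ goes back to Kalai \cite{Ka2}.
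The proof in \cite{Bj} has three parts. An injection between pairs of
lattice paths shows that the matrix $M_d$ taking $g$-vectors to $f$-vectors
has nonnegative $2\times2$ minors. From this a comparison theorem is
derived, with hypotheses on $g$-vectors. These hypotheses are then checked
by means of Stanley's half of the $g$-theorem \cite{St2}. The first part
has since been reproved, for minors of all sizes, by Bj\"orklund and
Engstr\"om \cite{BE} with a weighted planar network, and by Gal \cite{Ga}
with a matrix factorization.

The proof given here has no minors and no estimates of binomial
coefficients, and it does not use the $g$-theorem. We place the $h$-vector
and the $f$-vector along two sides of a triangular table, in which every
entry below the top row is a positive combination of two entries of the
previous row. A counterexample to Theorem \ref{thm1} would produce a change
of sign in the difference of two such tables. Lemma \ref{trace} follows
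this change of sign to the top row, and two classical inequalities, both
older than the $g$-theorem, show that it cannot get there.

The method also gives the second result of \cite{Bj}, which concerns the
centrally-symmetric stacked polytope $CS(2n,d)$. For this one we need,
as does \cite{Bj}, an inequality of Stanley \cite{St3}.

\begin{thm}\label{thm2}
Let $P$ be a centrally-symmetric simplicial $d$-polytope, let $0\le r<s<d$,
and let $n\ge d$ be an integer. Then
$$f_r(CS(2n,d))\le f_r(P)\quad\Longrightarrow\quad f_s(CS(2n,d))\le f_s(P).$$
\end{thm}

\section{Preliminaries}

Throughout, $d\ge2$ and $\de=\lfloor d/2\rfloor$. We fix a field of
coefficients. A $(d-1)$-dimensional simplicial complex $\De$ is a
{\em homology sphere} if for every face $F$, the empty one included, the
link $\lk F$ has the homology of a sphere of dimension $d-1-|F|$. Links in
a homology sphere are again homology spheres. We identify a simplicial
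polytope with its boundary complex, which is a homology sphere.

We write $f_i$ for the number of $i$-dimensional faces, so that $f_{-1}=1$.
The {\em $h$-vector} of $\De$ is given by
\begin{equation}\label{hdef}
\sum_{k=0}^d h_k\,x^ky^{d-k}=\sum_{G\in\De}x^{|G|}(y-x)^{d-|G|}.
\end{equation}
Thus $h_0=1$. The {\em $g$-vector} has entries $g_0=1$ and
$g_k=h_k-h_{k-1}$ for $1\le k\le\de$.

We use three facts about a $(d-1)$-dimensional homology sphere.

\begin{itemize}
\item[(A)] {\em The Dehn--Sommerville equations} \cite{Kl}:
$h_k=h_{d-k}$ for all $k$.
\item[(B)] {\em The Macaulay bound}, due in this setting to Stanley
\cite{St1} (see \cite[Ch.~II]{St4}): for integers $1\le k<d$ and $a\ge k$,
$$h_k\le\binom ak\quad\Longrightarrow\quad h_{k+1}\le\binom{a+1}{k+1}.$$
\item[(C)] {\em Barnette's edge inequality}: $h_1\le h_2$ if $d\ge3$.
See \cite{Ba} for polytopes, and \cite{Ka1} or \cite[Theorem 2]{KN} for
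homology spheres.
\end{itemize}

Fact (B) is a special case of the theorem that the $h$-vector is an
$M$-sequence, that is, $0\le h_{k+1}\le h_k^{\langle k\rangle}$. Indeed,
Macaulay's function $m\mapsto m^{\langle k\rangle}$ is increasing and sends
$\binom ak$ to $\binom{a+1}{k+1}$. Fact (C) says that
$f_1\ge df_0-\binom{d+1}2$. It is the case $r=0$, $s=1$ of the lower bound,
so every proof of Theorem \ref{thm1} must prove it or quote it.

To build $S(n,d)$, start from a $d$-simplex and stellarly subdivide a facet
$n-d-1$ times. To build $CS(2n,d)$, start from the $d$-dimensional
cross-polytope and subdivide an antipodal pair of facets $n-d$ times. Each
subdivision adds $1$ to each of $h_1,\dots,h_{d-1}$. Together with the
standard formula for cyclic polytopes \cite[Ch.~8]{Zi}, this gives
\begin{align}
h_k(S(n,d))&=n-d && (1\le k\le d-1),\label{hS}\\
h_k(CS(2n,d))&=\binom dk+2(n-d) && (1\le k\le d-1),\label{hCS}\\
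h_k(C(n,d))&=\binom{n-d-1+k}{k} && (0\le k\le\de).\label{hC}
\end{align}

\section{Signs in the table of links}

For a $(d-1)$-dimensional homology sphere $\De$, put
$$h_{j,k}=h_{j,k}(\De)=\sum_{F\in\De,\ |F|=j}h_k(\lk F)
\qquad(0\le j\le d,\ \ 0\le k\le d-j).$$
We regard $j$ as the row and $k$ as the column. By the definition and (A),
\begin{equation}\label{sides}
h_{0,k}=h_k,\qquad h_{j,0}=f_{j-1},\qquad h_{j,k}=h_{j,d-j-k}.
\end{equation}
For example, the tables of $C(6,4)$ and $S(6,4)$ are
$$
\begin{array}{rrrrr}
1&2&3&2&1\\ 6&12&12&6\\ 15&24&15\\ 18&18\\ 9
\end{array}
\qquad\text{and}\qquad
\begin{array}{rrrrr}
1&2&2&2&1\\ 6&10&10&6\\ 14&20&14\\ 16&16\\ 8
\end{array}
$$

The following recurrence is known. For $j=0$ it is an identity from
McMullen's proof of the upper bound theorem \cite{Mc}. Row $1$ is the short
simplicial $h$-vector of Hersh and Novik \cite{HN}, and sums over links of
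larger faces appear in the work of Swartz \cite{Sw}.

\begin{lem}\label{rec}
For $0\le j<d$ and $0\le k<d-j$,
$$(j+1)\,h_{j+1,k}=(d-j-k)\,h_{j,k}+(k+1)\,h_{j,k+1}.$$
\end{lem}

\begin{proof}
Let $H_j=\sum_k h_{j,k}\,x^ky^{d-j-k}$. Applying \eqref{hdef} to each link
and summing, we get
$$H_j=\sum_{G\in\De,\ |G|\ge j}\binom{|G|}{j}x^{|G|-j}(y-x)^{d-|G|}.$$
The operator $\partial_x+\partial_y$ annihilates $y-x$, so
$(\partial_x+\partial_y)H_j=(j+1)H_{j+1}$. Now compare the coefficients of
$x^ky^{d-j-1-k}$.
\end{proof}

Given two $(d-1)$-dimensional homology spheres $\De$ and $\Ga$, let
$$v_{j,k}=h_{j,k}(\De)-h_{j,k}(\Ga).$$
By Lemma \ref{rec}, $v_{j+1,k}$ is a combination of $v_{j,k}$ and
$v_{j,k+1}$ with strictly positive coefficients. Call the position $(j,k)$
a {\em rise} if
$$2k<d-j\qquad\text{and}\qquad v_{j,k}\le 0<v_{j,k+1}.$$
If $2k+1=d-j$, then $v_{j,k}=v_{j,k+1}$ by \eqref{sides}. So every rise
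satisfies
\begin{equation}\label{half}
2k+2\le d-j.
\end{equation}

The next lemma is the main step. Its mechanism is the one behind Descartes'
rule of signs: taking positive combinations of neighboring terms creates no
new change of sign.

\begin{lem}\label{trace}
Suppose that $f_r(\De)\le f_r(\Ga)$ and $f_{r+1}(\De)>f_{r+1}(\Ga)$, where
$0\le r\le d-2$. Then there are rises $(j,k_j)$, for $0\le j\le r+1$, such
that $k_{r+1}=0$ and, for each $j\le r$,
\begin{equation}\label{step}
k_j=k_{j+1}+1,\qquad\text{or}\qquad k_j=k_{j+1}\ \text{ and }\ v_{j,k_j}<0.
\end{equation}
Moreover, $1\le k_0<\de$, and $k_j=1$ for some $j$.
\end{lem}

\begin{proof}
By assumption $v_{r+1,0}\le0<v_{r+2,0}$. The recurrence then forces
$v_{r+1,1}>0$, so $(r+1,0)$ is a rise.

Let $(j+1,k)$ be a rise, with $j\ge0$, and let $a,b,c$ be the entries
$v_{j,k}$, $v_{j,k+1}$, $v_{j,k+2}$. A positive combination of $a$ and $b$
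is nonpositive, and a positive combination of $b$ and $c$ is positive.
Also, $2(k+1)<d-j$ by \eqref{half}. There are two cases.
\begin{itemize}
\item If $b\le0$, then $c>0$, and $(j,k+1)$ is a rise.
\item If $b>0$, then $a<0$, and $(j,k)$ is a rise.
\end{itemize}
Repeating this step produces the sequence.

Since $v_{0,0}=0$, condition \eqref{step} excludes $k_0=0$, and
\eqref{half} gives $k_0<\de$. The column index moves from $0$ to $k_0\ge1$
in steps of size at most one, so it takes the value $1$.
\end{proof}

\section{Homology spheres}

The sequence of rises meets both row $0$ and column $1$. Blocking it in
either place gives a comparison theorem.

\begin{thm}\label{comp}
Let $\De$ and $\Ga$ be homology spheres of dimension $d-1$ for which at
least one of the following holds.
\begin{itemize}
\item[(a)] For $1\le k<\de$, if $h_k(\De)\le h_k(\Ga)$ then
$h_{k+1}(\De)\le h_{k+1}(\Ga)$.
\item[(b)] For $0\le j\le d-4$, we have
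$h_{j,2}(\De)-h_{j,1}(\De)\le h_{j,2}(\Ga)-h_{j,1}(\Ga)$.
\end{itemize}
Then $f_r(\De)\le f_r(\Ga)$ implies $f_s(\De)\le f_s(\Ga)$ whenever
$0\le r<s<d$.
\end{thm}

\begin{proof}
By induction it is enough to treat $s=r+1$. If the implication fails, Lemma
\ref{trace} gives a rise $(0,k)$ with $1\le k<\de$, contrary to (a). It
also gives a rise $(j,1)$. Then $v_{j,1}<v_{j,2}$, and $j\le d-4$ by
\eqref{half}, contrary to (b).
\end{proof}

\begin{cor}[Upper bounds]\label{upper}
Let $\De$ be a homology sphere of dimension $d-1$, and let $0\le r<s<d$.
If $f_r(\De)\le f_r(C(n,d))$, then $f_s(\De)\le f_s(C(n,d))$.
\end{cor}

\begin{proof}
Take $\Ga=C(n,d)$. By \eqref{hC}, condition (a) is fact (B) with
$a=n-d-1+k$.
\end{proof}

\begin{cor}[Lower bounds]\label{lower}
Let $\Ga$ be a homology sphere of dimension $d-1$, and let $0\le r<s<d$.
If $f_r(S(n,d))\le f_r(\Ga)$, then $f_s(S(n,d))\le f_s(\Ga)$.
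\end{cor}

\begin{proof}
Take $\De=S(n,d)$. By \eqref{hS}, row $0$ of its table is constant apart
from the two end entries. Every later row inherits this property, because
the sum of the two coefficients on the right in Lemma \ref{rec} does not
depend on $k$. So the left side in (b) is zero. The right side is
nonnegative, by (C) applied to the links of $\Ga$.
\end{proof}

Applying (C) to links is an idea familiar from the
McMullen--Perles--Walkup reduction of the lower bound theorem; see
\cite{Ka1}. The two corollaries appear in \cite{Bj} under extra assumptions
on the $g$-vector. For simplicial spheres those assumptions are now known
to hold, by the Lefschetz theorems of \cite{Ad,PP}, which we have not
needed.

The rest of this section is not used for Theorems \ref{thm1} and
\ref{thm2}. It recovers the comparison theorem for $g$-vectors
\cite[Theorem 4]{Bj}, whose statement in the arXiv version omits an
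exceptional case. For instance, $\De=C(6,4)$ and $\Ga=S(6,4)$ have
$g$-vectors $(1,1,1)$ and $(1,1,0)$, and so satisfy the hypotheses below
with $t=2$ and $r=0$. Yet $f_1(\De)=15>14=f_1(\Ga)$. (The proof in
\cite{Bj} cancels a factor that vanishes when $t>r+1$.) The exact statement
is as follows.

\begin{cor}\label{gcomp}
Let $\De$ and $\Ga$ be homology spheres of dimension $d-1$, and put
$w_i=g_i(\De)-g_i(\Ga)$. Assume that, for some $0\le t\le\de$, we have
$w_i\ge0$ for $i\le t$ and $w_i\le0$ for $i>t$. Assume also that
$f_r(\De)\le f_r(\Ga)$, where $0\le r\le d-2$. Then
$$f_s(\De)\le f_s(\Ga)\qquad\text{for all } r<s<d,$$
unless $w\ne0$ and the least index $p$ with $w_p\ne0$ satisfies
$r+2\le p\le t$. In that case the inequality fails for $s=p-1$.
\end{cor}

\begin{proof}
By Lemma \ref{rec}, $v_{j,i}$ is a positive combination of
$v_{0,i},\dots,v_{0,i+j}$. In the exceptional case
$v_{0,0}=\dots=v_{0,p-1}=0<v_{0,p}$. Hence $v_{p,0}>0$, which is the last
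assertion.

Conversely, suppose the inequality fails for some $s>r$. Then Lemma
\ref{trace} applies with some $q\ge r$ in place of $r$. Put $k=k_0$. Since
$(0,k)$ is a rise, $w_1+\dots+w_k\le0$ and $w_{k+1}>0$. So $k+1\le t$, and
therefore $w_1=\dots=w_k=0$. Thus $p=k+1\le t$, and $v_{j,i}=0$ whenever
$j+i\le k$.

If $j\le q$ and $j+k_j=k$, then $v_{j,k_j}=0$, so \eqref{step} gives
$(j+1)+k_{j+1}=k$. Starting from $j=0$ we arrive at $q+1=k$. Hence
$p=q+2\ge r+2$.
\end{proof}

\section{Polytopes}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Corollaries \ref{lower} and \ref{upper} to the boundary complex
of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Stanley \cite{St3} proved that a centrally-symmetric simplicial
$d$-polytope $P$ satisfies
$$h_{k+1}(P)-h_k(P)\ge\binom d{k+1}-\binom dk\qquad(0\le k<\de).$$
Let $\De=CS(2n,d)$. For $1\le k<\de$ the right side equals
$h_{k+1}(\De)-h_k(\De)$, by \eqref{hCS}. So condition (a) of Theorem
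\ref{comp} holds with $\Ga=P$.
\end{proof}

\end{document}
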